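\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Fill}{\operatorname{fill}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Elin}{E_{\mathrm{lin}}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[Coarse equivalence of countable groups]{Coarse equivalence of subgroups of $F_2\times F_2$\\ is universal analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

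\begin{document}
\begin{abstract}
We show that every analytic equivalence relation Borel reduces to coarse equivalence of countable groups, and that this remains true among the subgroups of the single group $F_2\times F_2$. In particular, some subgroup of $F_2\times F_2$ has a non-Borel coarse equivalence class. The proof starts from a universal relation defined by linear inequalities between integer weights. The weights become Euler classes of central extensions of one small cancellation group, and we determine exactly when two of these extensions are coarsely equivalent. A rigidity theorem for Mihailova's fibre products then moves the classification into $F_2\times F_2$. We also prove that uniform homeomorphism of Polish ultrametric spaces is universal analytic, as conjectured by Gao, Nies, and Paolini.
\end{abstract}
\maketitle

\section{Introduction}

A map $f:G\to H$ between countable groups is \emph{controlled} if $\{f(g)^{-1}f(gs):g\in G\}$ is finite for each $s\in G$. It suffices to test $s$ in a generating set. Two maps $f,f'$ are \emph{close} if $\{f(g)^{-1}f'(g):g\in G\}$ is finite. The groups are \emph{coarsely equivalent}, written $G\simeq H$, if there are controlled maps in both directions whose composites are close to the identity maps. We write $G\simeq_bH$ if these maps can be chosen to be mutually inverse bijections. For finitely generated groups, coarse equivalence is quasi-isometry. For arbitrary subgroups of a finitely generated group, it compares the large-scale geometries inherited from the ambient word metric. We determine how difficult it is to classify groups up to this relation.

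Let $\N=\{0,1,2,\ldots\}$, and let $F_2$ be the free group of rank two. The groups with underlying set $\N$ form a standard Borel space $\mathcal G$. The subgroups of a countable group $\Gamma$ form a closed subset $\Sub(\Gamma)$ of $2^\Gamma$. An equivalence relation $E$ \emph{Borel reduces} to $E'$ if some Borel map $f$ satisfies $x\mathrel Ey\Leftrightarrow f(x)\mathrel{E'}f(y)$. An analytic equivalence relation is \emph{universal analytic} if every analytic equivalence relation on a standard Borel space Borel reduces to it. Coarse equivalence is analytic on $\mathcal G$ and on $\Sub(\Gamma)$, because it asserts the existence of two maps between countable sets satisfying a Borel condition.

\begin{theorem}\label{thm:main}
Coarse equivalence of countable groups is universal analytic.
\end{theorem}

One ambient group is enough.

\begin{theorem}\label{thm:fixed}
Coarse equivalence on $\Sub(F_2\times F_2)$ is universal analytic. More precisely, for every analytic equivalence relation $E$ there is a Borel map $x\mapsto H_x\in\Sub(F_2\times F_2)$ with
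\[
 x\mathrel Ey\quad\Longleftrightarrow\quad H_x\simeq_bH_y\quad\Longleftrightarrow\quad H_x\simeq H_y .
\]
\end{theorem}

The theorem passes to every countable group containing $F_2\times F_2$, such as $\mathrm{SL}_4(\Z)$. It fails for $F_2\times\Z$, whose subgroups fall into countably many isomorphism types. Since $F_2\times F_2$ has only countably many finitely generated subgroups, the complexity lies in the way these are assembled into ascending unions.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Coarse equivalence of subgroups of $F_2\times F_2$ does not Borel reduce to the orbit equivalence relation of any Borel action of a Polish group.
\item The coarse equivalence class of some $H\in\Sub(F_2\times F_2)$ is not Borel.
\item Every analytic equivalence relation Borel reduces to the relation on $\Sub(F_2\times F_2)$ of having isomorphic uniform Roe algebras.
\end{enumerate}
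\end{corollary}

By contrast, isomorphism of countable groups is an orbit equivalence relation, and all of its classes are Borel.

Louveau and Rosendal found the first natural universal analytic equivalence relations \cite{LR}. Ferenczi, Louveau, and Rosendal added isomorphism of separable Banach spaces and of Polish groups, and raised the problem of finding combinatorial realizations \cite{FLR}. Kechris, Nies, and Tent asked for the complexity of isomorphism of non-Archimedean Polish groups \cite{KNT}. Gao, Nies, and Paolini reduced the relation $\ell_\infty$ of bounded difference to isomorphism of procountable groups \cite{GNP}. Dai, Deng, Shi, Wu, and Yang then proved universality, even for inverse limits of copies of one group \cite{DDSWY}. Their strategy of recovering bounds on integer weights from a group is the starting point of this paper. All these groups carry their complexity in the topology. Theorem~\ref{thm:fixed} reaches the same complexity with discrete linear groups.

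The argument of \cite{DDSWY} leaves open a conjecture of Gao, Nies, and Paolini \cite[Question~1.6]{GNP}, whose truth implies universality for procountable groups by the second reduction in \cite{GNP}. We settle it by a short separate argument.

\begin{theorem}\label{thm:ultra}
Uniform homeomorphism of Polish ultrametric spaces is universal analytic.
\end{theorem}

On the large-scale side, the descriptive theory begins with Thomas \cite{Thomas}. He showed that quasi-isometry of finitely generated groups is a nonsmooth $K_\sigma$ relation, and conjectured that it is universal among $K_\sigma$ relations. In particular, that relation is Borel. Without finite generation, Banakh, Higes, and Zarichnyi classified countable abelian groups into countably many coarse types \cite{BHZ}. We know of no earlier determination of the complexity for all countable groups, or for linear groups.

Our coarse equivalences come from central extensions. Gersten showed that an extension with bounded Euler class is quasi-isometric to a product \cite{Gersten}. Neumann and Reeves \cite{NR} and Kleiner and Leeb \cite{KlL} identified the exact condition, weak boundedness. Frigerio and Sisto used small cancellation to separate the two conditions \cite{FS}, and Vankov used weakly bounded classes to produce uncountably many quasi-isometric torsion-free groups \cite{Vankov}. With infinitely many generators, weak boundedness allows a separate constant for each generator. Section~\ref{sec:weights} shows that a sequence of such constants can serve as the witness for an arbitrary analytic equivalence relation. Section~\ref{sec:extensions} builds the extensions.

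The main work is to recover these constants from an arbitrary coarse equivalence, in Section~\ref{sec:recover}. As in Bowditch's argument with taut loops \cite{Bowditch}, relators of very different lengths cannot be confused. We need a finer estimate, in which the error along each part of a relator depends only on the letters used in that part. It rests on a Morse property of the kind studied in \cite{ACGH}, which we prove directly. Section~\ref{sec:fixed} transfers the result to $F_2\times F_2$ by Mihailova's fibre product \cite{Mihailova}. The rigidity argument there adapts the splitting of quasi-isometries of products \cite{KKL}, and the description of quasiflats by supports of cycles \cite{BKS}, to coarse equivalences of subgroups. Section~\ref{sec:ultra} proves Theorem~\ref{thm:ultra}.

\section{Weights and linear bounds}\label{sec:weights}

\subsection{Normal trees}
A nonempty tree $S$ on $2\times\N$ is \emph{normal} if $(u,s)\in S$ implies $(u,t)\in S$ whenever $t\geq s$ coordinatewise. Put
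\[
 A(S)=\{\xi\in2^\N:\exists\beta\in\N^\N\ \forall n\ (\xi\restr n,\beta\restr n)\in S\}.
\]
Write $S\equiv T$ if for some $\alpha\in\N^\N$ the map $(u,s)\mapsto(u,s+\alpha\restr|s|)$ sends $S$ into $T$ and $T$ into $S$. We use the following result \cite[Theorem~10(ii)]{FLR}, which is based on \cite{LR}.

\begin{proposition}\label{prop:flr}
For every analytic equivalence relation $E$ there is a Borel assignment $x\mapsto S_x$ of normal trees such that $x\mathrel Ey$ implies $S_x\equiv S_y$, and $\neg(x\mathrel Ey)$ implies $A(S_x)\neq A(S_y)$.
\end{proposition}

The cited statement allows a different $\alpha$ in each direction. By normality, their maximum works in both.

\subsection{A universal linear relation}
Enumerate by $j\in\N$ the following triples: all $(u,\lambda,h)$ with $u\in2^{n+1}$, $\lambda\in\N_{>0}^{n+1}$ and $n,h\in\N$; and all $(*,(1),h)$ with $h\in\N$. Indices of the second kind are \emph{reference indices}. Let $\lambda_j=(\lambda_j(0),\ldots,\lambda_j(n_j))$ and $h_j$ be the last two entries of the $j$th triple. For $c\in\N^\N$, put $\langle c,\lambda_j\rangle=\sum_{k\leq n_j}c(k)\lambda_j(k)$.

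Let $W$ be the compact set of $x\in\N^\N$ with $x(j)\leq h_j$ for all $j$, and with equality at all reference indices. Define an analytic equivalence relation on $W$ by
\begin{equation}\label{eq:lin}
 x\mathrel{\Elin}y\quad\Longleftrightarrow\quad
 \exists c\in\N^\N\ \forall j\quad|x(j)-y(j)|\leq\langle c,\lambda_j\rangle .
\end{equation}

\begin{proposition}\label{prop:lin}
The relation $\Elin$ is universal analytic.
\end{proposition}
\begin{proof}
For a normal tree $S$, define $x_S\in W$ at the nonreference indices by
\[
 x_S(u,\lambda,h)=\min\bigl(\{h\}\cup\{\langle s,\lambda\rangle:(u,s)\in S\}\bigr).
\]
The map $S\mapsto x_S$ is continuous. If $\alpha$ witnesses $S\equiv T$, then $c=\alpha$ witnesses $x_S\mathrel{\Elin}x_T$.

Suppose that $c$ witnesses $x_S\mathrel{\Elin}x_T$, and that $\beta$ witnesses $\xi\in A(S)$. Put $\gamma(k)=2^{k+1}(\beta(k)+c(k)+1)$. Given $n$, let $h=\prod_{k\leq n}\gamma(k)$ and $\lambda(k)=h/\gamma(k)$ for $k\leq n$. Then
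\[
 x_T(\xi\restr(n+1),\lambda,h)\leq\langle\beta+c,\lambda\rangle<h .
\]
So $T$ contains a node $(\xi\restr(n+1),s)$ with $\langle s,\lambda\rangle<h$. This forces $s(k)<\gamma(k)$ for all $k\leq n$. By normality, $\gamma$ witnesses $\xi\in A(T)$. Symmetry gives $A(S)=A(T)$, and Proposition~\ref{prop:flr} finishes the proof.
\end{proof}

\section{From weights to central extensions}\label{sec:extensions}

\subsection{The base group}
Define integers recursively by
\begin{gather*}
 B_j=j+4+\sum_{i<j}(\ell_i+h_iL_i),\qquad q_j=300B_j^2,\qquad t_j=4q_j\langle1,\lambda_j\rangle,\\
 p_j=3t_j,\qquad L_j=q_jt_j,\qquad \ell_j=\langle1,\lambda_j\rangle L_j .
\end{gather*}
Thus $\ell_j$ is even, and
\begin{equation}\label{eq:growth}
 B_j^2\leq p_j,\qquad 100B_j^2p_j=L_j\leq\ell_j<B_{j+1}.
\end{equation}
Let $\A=\{a_k,b_k:k\in\N\}$, and say that $a_k$ and $b_k$ have \emph{level} $k$. Put
\[
 w_{j,k}=\prod_{t=1}^{q_j\lambda_j(k)}a_k^{t}\,b_k^{t_j-t},\qquad
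 r_j=w_{j,0}w_{j,1}\cdots w_{j,n_j},\qquad
 G=\langle\A\mid r_j\ (j\in\N)\rangle .
\]
Then $|w_{j,k}|=\lambda_j(k)L_j$ and $|r_j|=\ell_j$. The level of a word, path or chain is the largest level of a letter occurring in it. For $c\in\N^\N$, let $\norm w_c$ be the length of $w$ when letters of level $k$ have weight $c(k)$. In particular,
\begin{equation}\label{eq:relator-weight}
 \norm{r_j}_c=L_j\langle c,\lambda_j\rangle .
\end{equation}

The relators are positive words, and the $b$-exponents in $r_j$ lie in $[3t_j/4,t_j)$. These intervals are disjoint. A maximal syllable $b_k^e$ therefore occurs at most once among all the relators. So no relator is a proper power, and no piece contains such a syllable together with both neighbouring letters. It follows that pieces in $r_j$ have length at most $p_j$, and the presentation satisfies $C'(1/6)$.

The Cayley complex of $G$ has one cell $\sigma_{g,j}$ of \emph{type} $j$ for each $g\in G$ and $j\in\N$. We use two standard facts about $C'(1/6)$ presentations without proper powers.
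\begin{itemize}
\item[(G1)] Every nonempty reduced word that is trivial in $G$ contains all of a cyclic shift of some $r_j^{\pm1}$ except for a product of at most three pieces. This is Greendlinger's lemma \cite[Section~V.4]{LS}.
\item[(G2)] The Cayley complex is contractible \cite{CCH}. Hence each integral $1$-cycle $\zeta$ is the boundary of a unique $2$-chain $\Fill(\zeta)$.
\end{itemize}

Suppose that $s(s')^{-1}$ is a cyclic shift of $r_j^{\pm1}$ and $|s'|\leq8p_j$. Replacing a subword $s$ by $s'$ is a \emph{move of type $j$}. Applied to a path, a move keeps the endpoints, shortens the path, and pushes it across one cell. Since $|w_{j,n_j}|>8p_j$, the word $s$ has level $n_j$, so moves never raise the level. A \emph{cancellation} deletes a backtrack. A path is \emph{taut} if it admits no cancellation and no move.

By (G1), cancellations and moves with $|s'|\leq3p_j$ take any closed path to the empty path. We call this \emph{Dehn reduction}. The cells crossed, with signs, add up to the filling.

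\begin{lemma}\label{lem:dehn}
Let $\gamma$ be a closed path, with $\Fill(\gamma)=\sum a_{g,j}\sigma_{g,j}$. If $a_{g,j}\neq0$, then $\ell_j\leq2|\gamma|$ and $n_j$ is at most the level of $\gamma$. Moreover, $\sum|a_{g,j}|\norm{r_j}_c\leq2\norm\gamma_c$ for every $c\in\N^\N$.
\end{lemma}
\begin{proof}
Dehn reduction increases neither length nor level, which gives the first assertion. In a move of type $j$ during the reduction,
\[
 \norm{s'}_c\leq3p_j\max_{k\leq n_j}c(k)\leq\norm{r_j}_c/4 .
\]
So the move lowers the weighted length by at least $\norm{r_j}_c/2$.
\end{proof}

\begin{lemma}\label{lem:marking}
Let $\eta u\omega v$ be a closed path of length less than $3\ell_j/4$. Suppose that $\eta$ is taut and that $\omega$ is an arc in the boundary of a cell of type $j$. Then the filling is a sum of at most $|u|+|v|$ signed cells, all of type less than $j$. If $\eta$ is empty, then $|\omega|\leq|u|+|v|$.
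\end{lemma}
\begin{proof}
Mark the letters of $u$ and $v$, and mark all letters inserted during Dehn reduction. By the length bound, every move has some type $i<j$. We claim that the word always has the form $\eta'u'\omega'v'$, where $\eta'$ is a prefix of $\eta$, $\omega'$ is a subword of $\omega$, and $u',v'$ consist of marked letters.

Cancellations preserve this form. A move of type $i$ removes a subword of length at least $\ell_i-3p_i$. Fewer than $\ell_i-8p_i$ of these letters come from $\eta'$, by tautness. At most $p_i$ come from $\omega'$, since they form a piece. So the move removes more than $4p_i$ marked letters, and it inserts at most $3p_i$. It therefore preserves the form and lowers the number of marked letters by more than $p_i$. This bounds the number of moves by $|u|+|v|$.

If $\eta$ is empty, each step lowers the number of marked letters by at least the number of letters it removes from $\omega$. The last assertion follows.
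\end{proof}

Let $d$ be the word metric of $G$ with respect to $\A$. If two vertices $g,g'$ of a cell of type $j$ are at distance $t\leq\ell_j/2$ along its boundary, then
\begin{equation}\label{eq:round}
 d(g,g')\geq t/2 .
\end{equation}
Otherwise a geodesic and the arc would form a closed path of length less than $3\ell_j/4$, contradicting the last assertion of Lemma~\ref{lem:marking}. In particular, boundaries of cells are embedded cycles.

\subsection{The extensions}
For $x\in\Z^\N$ and a $1$-cycle $\zeta$ with filling $\sum a_{g,j}\sigma_{g,j}$, define the \emph{holonomy}
\[
 \hol_x(\zeta)=\sum a_{g,j}\,x(j)L_j .
\]
Let $F(\A)$ be the free group on $\A$, and let $R$ be the kernel of $F(\A)\to G$. Then $\hol_x$ defines a homomorphism $R\to\Z$ that is invariant under conjugation by $F(\A)$. For $x\in W$, put
\[
 G_x=(F(\A)\times\langle z\rangle)\big/\{wz^{-\hol_x(w)}:w\in R\}.
\]
The element $z$ is central of infinite order, and $r_j=z^{x(j)L_j}$ in $G_x$. Let $\pi:G_x\to G$ be the quotient by $\langle z\rangle$.

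A fixed section $G\to F(\A)$ identifies every $G_x$ with the set $G\times\Z$. Each entry of the multiplication table then depends on finitely many coordinates of $x$. So $x\mapsto G_x$ is a Borel map $W\to\mathcal G$.

\begin{theorem}\label{thm:classification}
For $x,y\in W$, the following are equivalent:
\[
 \textup{(1)}\ \ x\mathrel{\Elin}y;\qquad\qquad
 \textup{(2)}\ \ G_x\simeq_bG_y;\qquad\qquad
 \textup{(3)}\ \ G_x\simeq G_y .
\]
\end{theorem}

The implication (2)$\Rightarrow$(3) is trivial. We prove (3)$\Rightarrow$(1) in the next section.

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(2)}]
Let $c$ be as in \eqref{eq:lin}, and put $\delta=\hol_x-\hol_y$. By \eqref{eq:relator-weight} and Lemma~\ref{lem:dehn}, $|\delta(n)|\leq2\norm n_c$ for $n\in R$. Using reduced words to compute lengths, define
\[
 \theta(w)=\min_{n\in R}\bigl(2\norm{wn}_c-\delta(n)\bigr)\qquad(w\in F(\A)).
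\]
The minimum exists because the terms are integers bounded below by $-2\norm w_c$. For $n\in R$ we have $\theta(wn)=\theta(w)+\delta(n)$. For $s\in\A$, the identity $wsn=w(sns^{-1})s$ gives $|\theta(ws)-\theta(w)|\leq2\norm s_c$.

The first property shows that $wz^t\mapsto wz^{t+\theta(w)}$ is a well-defined bijection $G_x\to G_y$, with inverse $wz^t\mapsto wz^{t-\theta(w)}$. The second shows that both maps are controlled.
\end{proof}

\section{Recovering weights from coarse geometry}\label{sec:recover}

\subsection{Preservation of the fibres}
We use the Cayley graph of $G_x$ with respect to $\A\cup\{z\}$, giving $z$ level $0$. Choose a word representing each element of $G$, and of each $G_x$. A controlled map $f$ between two of these groups induces a map $f_\#$ on paths and $1$-chains: the edge from $g$ to $gs$ goes to the path from $f(g)$ labelled by the word chosen for $f(g)^{-1}f(gs)$. For each $n$, the images of edges of level at most $n$ have only finitely many labels. They therefore have bounded length and bounded level.

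For a cycle $\zeta$ in $G$, let $\Fill_j(\zeta)$ be the part of $\Fill(\zeta)$ formed by cells of type at least $j$. For a cycle in $G_x$, define $\Fill_j(\zeta)$ by first projecting to $G$ and collapsing the $z$-edges. By Lemma~\ref{lem:dehn}, $\Fill_j$ vanishes on closed paths of length less than $\ell_j/2$.

\begin{lemma}\label{lem:chains}
Let $f$ be a coarse equivalence between two of these groups, with coarse inverse $\bar f$, and let $n\in\N$. For all sufficiently large $j$ and all cycles $\zeta$ of level at most $n$,
\begin{enumerate}
\item[(a)] $\Fill_j(\bar f_\#f_\#\zeta)=\Fill_j(\zeta)$;
\item[(b)] $\Fill_j(\zeta)=0$ if and only if $\Fill_j(f_\#\zeta)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Join each $g$ to $\bar ff(g)$ by a path of bounded length. This expresses $\bar f_\#f_\#\zeta-\zeta$ as a sum of closed paths whose lengths are bounded in terms of $n$, proving (a).

Suppose that $\Fill_j(\zeta)=0$. We claim that $\zeta$ is a sum of closed paths of level at most $n$ and length at most $B_j$. In $G$ this follows from Lemma~\ref{lem:dehn}. In $G_x$, first subtract closed paths labelled $r_iz^{-x(i)L_i}$, with $i<j$ and $n_i\leq n$, to make the projection to $G$ zero. Two edges over the same edge of $G$ differ by a sum of commutator squares $[s,z]$ and $z$-edges. After subtracting such squares, we are left with a cycle made of $z$-edges. It is zero because $z$ has infinite order. This proves the claim.

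Thus $f_\#\zeta$ is a sum of closed paths of length at most $KB_j$, where $K$ does not depend on $j$. By \eqref{eq:growth}, $\Fill_j(f_\#\zeta)=0$ for large $j$. For the converse, apply this implication to $\bar f$ and $f_\#\zeta$, whose level is bounded in terms of $n$, and use (a).
\end{proof}

We twice use the following observation. Let $\kappa:H\to Q$ and $\kappa':H'\to Q'$ be surjective homomorphisms. Say that $f:H\to H'$ \emph{respects fibres} if
\[
 \{\kappa'f(g)^{-1}\,\kappa'f(gk):g\in H,\ k\in\ker\kappa\}
\]
is finite. Then $\kappa'f$ is close to $\varphi\kappa$, where $\varphi:Q\to Q'$ is defined by choosing lifts. If $f$ is controlled, so is $\varphi$. If a coarse equivalence and its coarse inverse both respect fibres, the two induced maps are coarse inverses of each other.

\begin{lemma}\label{lem:fibres}
If $G_x\simeq G_y$, there are coarse equivalences $f:G_x\to G_y$ and $\varphi:G\to G$ with $\pi f=\varphi\pi$.
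\end{lemma}
\begin{proof}
Let $f$ be any coarse equivalence. Fix a reference index $j$ large enough for Lemma~\ref{lem:chains} with $n=0$. For $g\in G_x$, let $\gamma_g$ be the closed path at $g$ labelled $r_jz^{-x(j)L_j}$, and put $D(g)=\Fill_j(f_\#\gamma_g)$. Since $\Fill_j(\gamma_g)=\sigma_{\pi g,j}$, Lemma~\ref{lem:chains}(b) gives $D(g)\neq0$ and $D(gz)=D(g)$.

The paths $f_\#\gamma_g$ have only finitely many labels. So the chains $\pi f(g)^{-1}D(g)$ range over a finite set of nonzero chains. The element $\pi f(g)^{-1}\pi f(gz^t)$ translates one member of this set to another. As $G$ acts freely on the cells, only finitely many elements do this. Hence $f$ respects fibres, and so does its coarse inverse by symmetry.

We obtain a coarse equivalence $\varphi$ with $\pi f$ close to $\varphi\pi$. Multiplying the values of $f$ on the right by elements of a finite set makes these maps equal.
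\end{proof}

\subsection{Straightening paths}
Let $d_m$ be the path metric on the components of the subgraph of the Cayley graph of $G$ formed by edges of level at most $m$. Note that $d\leq d_m$. A path of level at most $m$ is \emph{$(K,m)$-straight} if any two positions on it, at vertices $g,g'$, are joined along the path by an arc of length at most $K(d_m(g,g')+1)$. A closed path of level at most $m$ is \emph{$(K,m)$-round} if the same holds with positions ordered cyclically, so that either arc may be used.

\begin{lemma}\label{lem:morse}
For every $K\geq1$ there is $i_0$ with the following properties. Let $i\geq i_0$, let $\gamma$ be $(K,m)$-straight or $(K,m)$-round, and measure distances by $d_m$.
\begin{enumerate}
\item[(a)] If $\gamma'$ is obtained from $\gamma$ by cancellations and moves of types less than $i$, then $\gamma'$ lies within $p_i$ of $\gamma$.
\item[(b)] Suppose that $\tau$ is a cell of type $i$, that $n_i\leq m$, and that $\partial\tau$ lies within $9p_i$ of $\gamma$. Then $\gamma$ is not $(K,m)$-straight, and it lies within $30Kp_i$ of $\partial\tau$.
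\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $\gamma'$ is nonempty. Fix a vertex $g$ of $\gamma'$, and give each edge $e$ the mass $2^{-d_m(g,e)/B_i}$. A move of type $i'<i$ crosses a cell of level at most $m$ and perimeter at most $B_i$. On its boundary, masses vary by a factor of at most $2$. The move removes at least $16p_{i'}$ edges and inserts at most $8p_{i'}$, so it does not increase the total mass. Hence $\gamma$ has mass at least that of $\gamma'$, which is at least $1$.

Counted with multiplicity, at most $10K(t+1)$ edges of $\gamma$ lie within distance $t$ of $g$. If $g$ were farther than $p_i\geq B_i^2$ from $\gamma$, we would have
\[
 1\leq\sum_{t\geq B_i^2}10K(t+1)2^{-t/B_i}.
\]
The right side tends to $0$ as $i\to\infty$.

(b) Assign to each vertex of $\partial\tau$ a position on $\gamma$ within distance $9p_i$. The positions assigned to adjacent vertices are joined by an arc of $\gamma$ of length at most $20Kp_i$. If $\gamma$ is straight, number its positions in order. If $\gamma$ is round and has a vertex farther than $30Kp_i$ from $\partial\tau$, then none of these arcs passes through that vertex, and we number the positions starting there.

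In either case we obtain an integer function $N$ on the vertices of $\partial\tau$ that changes by at most $20Kp_i$ along each edge. Let $\bar g$ be the vertex opposite to $g$. The function $N(g)-N(\bar g)$ changes sign under $g\mapsto\bar g$, so its absolute value is at most $20Kp_i$ for some $g$. Then $d(g,\bar g)\leq(20K+18)p_i$. For large $i$ this is less than $\ell_i/4$, contradicting \eqref{eq:round}.
\end{proof}

\begin{lemma}\label{lem:taut}
For every $K\geq1$ there is an integer $C(K)$ such that each $(K,m)$-straight path $\gamma$ has the same endpoints as a taut path $\eta$ with $|\eta|\leq|\gamma|$ and
\[
 |\hol_y(\gamma\eta^{-1})|\leq C(K)|\gamma|\qquad(y\in W).
\]
\end{lemma}
\begin{proof}
Take $i_0$ from Lemma~\ref{lem:morse}. Apply cancellations and moves of types less than $i_0$ for as long as possible, and call the result $\eta$. There are at most $|\gamma|$ moves, each contributing at most $B_{i_0}$ to the holonomy. If $\eta$ admitted a move of type $i\geq i_0$, part (a) would place the boundary of the corresponding cell within $9p_i$ of $\gamma$. Part (b) excludes this. So $\eta$ is taut, and $C(K)=B_{i_0}$ works.
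\end{proof}

\subsection{The reconstruction estimate}
The point of the next proposition is that one sequence $c$ serves for all levels $n$.

\begin{proposition}\label{prop:estimate}
Let $\varphi:G\to G$ be a coarse equivalence. There is $c\in\N^\N$ with the following property. For each $n$, for all but finitely many $j$ with $n_j=n$, and for every cell $\sigma$ of type $j$, there is $\varepsilon\in\{1,-1\}$ such that
\begin{equation}\label{eq:estimate}
 |\hol_y(\varphi_\#\partial\sigma)-\varepsilon y(j)L_j|\leq\norm{r_j}_c\qquad(y\in W).
\end{equation}
\end{proposition}
\begin{proof}
Let $\psi$ be a coarse inverse of $\varphi$. For each $k$, choose $m_k$ so that $\varphi_\#$ sends edges of level at most $k$ to paths of level at most $m_k$. These paths have bounded length. Since $\psi$ is controlled and $\psi\varphi$ is close to the identity, there is a constant $K'_k$ with
\[
 d(g,g')\leq K'_k\bigl(d_{m_k}(\varphi g,\varphi g')+1\bigr)
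\]
whenever the right side is defined. Combining this with \eqref{eq:round}, we obtain an increasing sequence of integers $K_k\geq1$ such that:
\begin{itemize}
\item edges of level at most $k$ have images of length at most $K_k$;
\item if $n_j=k$, the boundary of a cell of type $j$ has a $(K_k,m_k)$-round image;
\item for every $j$, an arc of level at most $k$ and length at most $\ell_j/2$ in the boundary of a cell of type $j$ has a $(K_k,m_k)$-straight image.
\end{itemize}
Put $c(k)=C(K_k)K_k+1$.

Now fix $n$, and write $K=K_n$ and $m=m_n$. Let $j$ be large with $n_j=n$, let $\sigma$ have type $j$, and put $\gamma=\varphi_\#\partial\sigma$.

\emph{Locating the image.} By Lemma~\ref{lem:chains}(b), $\Fill_j(\gamma)\neq0$. Apply cancellations and moves of types less than $j$ to $\gamma$ for as long as possible. The result is nonempty. By (G1), it contains all but at most $3p_i$ edges of the boundary of a cell $\sigma'$ of some type $i\geq j$. Since $|\gamma|\leq K\ell_j<\ell_{j+1}/2$, we have $i=j$. By Lemma~\ref{lem:morse}(a), $\partial\sigma'$ lies within $4p_j$ of $\gamma$. By Lemma~\ref{lem:morse}(b), $\gamma$ lies within $30Kp_j$ of $\partial\sigma'$.

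\emph{Comparing holonomies.} Cut $\partial\sigma$ into consecutive arcs $s_1,\ldots,s_\nu$, each of length at most $\ell_j/(100K)$ and contained in one block $w_{j,k}$. We can do this with $\nu\leq200K+n+1$. If $s_b$ lies in $w_{j,k}$, its image $\gamma_b$ is $(K_k,m_k)$-straight. Lemma~\ref{lem:taut} gives a taut path $\eta_b$ with the same endpoints, with $|\eta_b|\leq|\gamma_b|\leq\ell_j/100$, and with
\begin{equation}\label{eq:local-error}
 |\hol_y(\gamma_b\eta_b^{-1})|\leq C(K_k)K_k|s_b|=(c(k)-1)|s_b| .
\end{equation}

Join the terminal vertex of $\gamma_b$ to $\partial\sigma'$ by a path $u_b$ of length at most $30Kp_j$, and put $u_0=u_\nu$. Let $\omega_b$ be a shortest arc of $\partial\sigma'$ from the end of $u_{b-1}$ to the end of $u_b$. By \eqref{eq:round}, $|\omega_b|\leq2(\ell_j/100+60Kp_j)$. So the closed path $\eta_bu_b\omega_b^{-1}u_{b-1}^{-1}$ has length less than $\ell_j/2$. By Lemma~\ref{lem:marking}, its filling has only types less than $j$, and its holonomy has absolute value at most $60Kp_jB_j$.

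The closed path $\omega_1\cdots\omega_\nu$ equals $\varepsilon\,\partial\sigma'$ as a cycle, for some $\varepsilon\in\Z$. Adding over $b$ gives $\Fill_j(\gamma)=\varepsilon\sigma'$ and
\[
 |\hol_y(\gamma)-\varepsilon y(j)L_j|\leq\sum_{k\leq n}(c(k)-1)|w_{j,k}|+60K\nu p_jB_j .
\]
For large $j$, the last term is at most $L_j\leq\ell_j$ by \eqref{eq:growth}. This proves \eqref{eq:estimate}.

\emph{The degree.} Applying the same argument to $\psi$ and $\sigma'$ gives $\Fill_j(\psi_\#\partial\sigma')=\varepsilon'\sigma''$ for a cell $\sigma''$ and an integer $\varepsilon'$. The cycle $\gamma-\varepsilon\,\partial\sigma'$ has level at most $m$ and is killed by $\Fill_j$. Lemma~\ref{lem:chains} therefore gives
\[
 \sigma=\Fill_j(\psi_\#\gamma)=\varepsilon\Fill_j(\psi_\#\partial\sigma')=\varepsilon\varepsilon'\sigma''.
\]
Hence $\varepsilon=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}, \textup{(3)}$\Rightarrow$\textup{(1)}]
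Take $f$ and $\varphi$ from Lemma~\ref{lem:fibres}. For $g\in G_x$ and $s\in\A$, we have $f(gs)=f(g)wz^{b}$, where $w$ labels the image under $\varphi_\#$ of the edge from $\pi g$ to $(\pi g)s$. For fixed $s$, both $w$ and $f(g)^{-1}f(gs)$ range over finite sets. So there is $c'\in\N^\N$ with $|b|\leq c'(k)$ whenever $s$ has level $k$. Similarly, $f(z^t)=f(1)z^{H(t)}$ for a function $H:\Z\to\Z$ with bounded increments.

Put $\gamma_j=\varphi_\#\partial\sigma_{1,j}$. The path labelled $r_j$ from $z^t$ ends at $z^{t+x(j)L_j}$. Following its image edge by edge, we obtain
\begin{equation}\label{eq:translation}
 \bigl|H(t+x(j)L_j)-H(t)-\hol_y(\gamma_j)\bigr|\leq\norm{r_j}_{c'}\qquad(t\in\Z).
\end{equation}
Let $\mu$ be a limit point of $H(t)/t$ as $t\to+\infty$. Summing \eqref{eq:translation} along the multiples of $x(j)L_j$, and using that $H$ has bounded increments, gives
\[
 |\mu x(j)L_j-\hol_y(\gamma_j)|\leq\norm{r_j}_{c'} .
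\]
When $x(j)=0$, this inequality is \eqref{eq:translation} itself. Combine it with Proposition~\ref{prop:estimate} and divide by $L_j$. Since $x(j),y(j)\geq0$, we get
\begin{equation}\label{eq:scaled}
 \bigl|\,|\mu|\,x(j)-y(j)\bigr|\leq\langle c+c',\lambda_j\rangle
\end{equation}
with only finitely many exceptions $j$ for each value of $n_j$.

At reference indices, $x(j)=y(j)=h_j$ tends to infinity while the right side of \eqref{eq:scaled} is constant. Hence $|\mu|=1$. Finally, for each $n$, increase $c(n)$ by the largest $h_j$ among the exceptions with $n_j=n$. Since $\lambda_j(n_j)\geq1$, the inequality now holds for every $j$. Thus $x\mathrel{\Elin}y$.
\end{proof}

\section{A fixed ambient group}\label{sec:fixed}

\subsection{Fibre products}
Fix a subgroup $F\leq F_2$ with a free basis $(e_q)_{q\in\N}$. For $Q\in\mathcal G$, let $\pi_Q:F\to Q$ send $e_q$ to $q$, and put
\[
 M(Q)=\{(u,v)\in F\times F:\pi_Q(u)=\pi_Q(v)\}\in\Sub(F_2\times F_2).
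\]
The map $Q\mapsto M(Q)$ is Borel.

\begin{theorem}\label{thm:transfer}
Let $Q,Q'\in\mathcal G$.
\begin{enumerate}
\item If $Q\simeq_bQ'$, then $M(Q)\simeq_bM(Q')$.
\item If $M(Q)\simeq M(Q')$, then $Q\simeq Q'$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(1)}]
Let $f:Q\to Q'$ be a bijection such that $f$ and $f^{-1}$ are controlled. After a left translation, $f(1)=1$. The Cayley graph of $Q$ for the generators $(e_q)$ has exactly one directed edge for each ordered pair of vertices. So $f$ is an isomorphism of Cayley graphs, ignoring labels.

It lifts to an isomorphism $\tilde f:F\to F$ of the universal covering trees, with $\pi_{Q'}\tilde f=f\pi_Q$. An edge labelled $e_q$ goes to an edge labelled by one of the finitely many generators $e_{f(g)^{-1}f(gq)}$, $g\in Q$. Thus $\tilde f$ is controlled, and so is its inverse. The map $\tilde f\times\tilde f$ restricts to the required bijection $M(Q)\to M(Q')$.
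\end{proof}

\subsection{Preservation of flats}
Let $\T$ be the Cayley tree of $F_2$, rooted at $1$. Give the square complex $X=\T\times\T$ the $\ell^1$ metric. Write $Y\prec Y'$ if $Y$ lies in a bounded neighbourhood of $Y'$, and $Y\sim Y'$ if this holds in both directions.

For ends $\xi,\eta$ of $\T$, the \emph{axial rays} are the horizontal rays $[1,\xi)\times\{1\}$ and the vertical rays $\{1\}\times[1,\eta)$. A \emph{quadrant} is a set $[1,\xi)\times[1,\eta)$. A \emph{flat} is a product $\Pi=(\xi_1,\xi_2)\times(\eta_1,\eta_2)$ of two lines. Exactly four axial rays $\rho$ satisfy $\rho\prec\Pi$, and we call them the rays of $\Pi$.

Put $M=M(Q)$, $M'=M(Q')$ and $N=\ker\pi_Q$. Let $\Lambda$ be the set of ends $\xi$ with $[1,\xi)\prec N$. It is infinite and $F$-invariant, since $N$ is a nontrivial normal subgroup of $F$. An axial ray $\rho$ satisfies $\rho\prec M$ exactly when its end lies in $\Lambda$. Indeed, $N\times N\subseteq M$, and $(u,v)\in M$ implies $uv^{-1}\in N$. Every flat $\Pi$ with ends in $\Lambda$ satisfies $\Pi\prec M$.

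Let $\Phi:M\to M'$ be a coarse equivalence with coarse inverse $\Psi$. Extend both maps to all vertices of $X$ by precomposing with nearest-point projections. They are then coarse equivalences on each bounded neighbourhood of $M$ and $M'$, respectively.

\begin{lemma}\label{lem:cycles}
For every $R$ there is $D$ with the following property. If a flat $\Pi$ lies within $R$ of $M$, there is a nonzero locally finite $2$-cycle $\Sigma$ in $X$ whose support is at Hausdorff distance at most $D$ from $\Phi(\Pi)$. Moreover, $\Sigma$ is a finite integer combination of quadrants, and $\supp\Sigma\sim Z$, where $Z$ is the union of the quadrants with nonzero coefficient.
\end{lemma}
\begin{proof}
The bounds in this paragraph depend only on $R$, $\Phi$ and $\Psi$. Extend $\Phi$ to a chain map on $\Pi$, sending edges to geodesic edge paths and squares to the resulting fillings. The image of a cell lies boundedly near the images of its vertices. So the image $\Sigma$ of the fundamental cycle $[\Pi]$ is a locally finite cycle, supported in a subcomplex $Y$ that lies boundedly near $\Phi(\Pi)$ and contains the images of all cells. For each vertex $y$ of $Y$, choose a vertex $g(y)\in\Pi$ with $\Phi g(y)$ nearest to $y$. Then $g$ sends adjacent vertices boundedly near each other, has fibres of bounded size, and $g\Phi$ is at bounded distance from the identity. Extend $g$ to a chain map in the same way. The composite chain map on $\Pi$ is chain homotopic to the identity by a homotopy of bounded displacement. As $\Pi$ has no $3$-cells, $g$ sends $\Sigma$ to $[\Pi]$. Hence $\Sigma\neq0$, and every point of $\Phi(\Pi)$ is boundedly near $\supp\Sigma$.

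Orient the edges of $\T$ away from the root. A square $e\times e'$ has \emph{depth} $(i,j)$ if $e$ and $e'$ end at distances $i$ and $j$ from the root. Its \emph{descendants} are the squares $e_1\times e_1'$ with $e_1$ equal to or beyond $e$, and $e_1'$ equal to or beyond $e'$. The cycle condition says that the coefficient of a square is the sum of the coefficients of its descendants of depth $(i+1,j)$. The same holds for depth $(i,j+1)$.

Let $\mu(i,j)$ be the number of squares of depth $(i,j)$ in $\supp\Sigma$. Each of them has a descendant in the support at depth $(i+s,j+t)$, reached through $s+t$ steps between adjacent squares of the support. Taking $0\leq s,t<r$ gives $\mu(i,j)r^2$ distinct squares. The map $g$ sends their corners, with bounded multiplicity, into a ball in $\Pi$ of radius $Cr+C'$. Here $C$ is independent of $(i,j)$, and $C'$ is independent of $r$. Letting $r\to\infty$ shows that $\mu$ is bounded.

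The function $\mu$ is nondecreasing in both variables, so it is constant for $i,j\geq i_0$, for some $i_0$. Each square of the support at depth $(i_0,i_0)$ then has exactly one descendant in the support at each depth $(i_0+s,i_0+t)$, with the same coefficient. These descendants exhaust the support at those depths. Reaching that descendant by horizontal steps first shows that its first factor depends only on $s$. Likewise its second factor depends only on $t$. So the descendants fill the part of a quadrant beyond depth $(i_0,i_0)$. The cycle condition determines all remaining coefficients, and shows that $\Sigma$ is the corresponding combination of quadrants.
\end{proof}

\begin{lemma}\label{lem:flats}
There is a bijection $\theta$ from the axial rays $\rho\prec M$ to the axial rays $\rho'\prec M'$ such that $\Phi(\rho)\sim\theta(\rho)$. For a flat $\Pi\prec M$, the support of the cycle in Lemma~\ref{lem:cycles} is a flat, whose rays are the images under $\theta$ of the rays of $\Pi$.
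\end{lemma}
\begin{proof}
If $Z_1,Z_2$ are finite unions of quadrants, then any set $Y$ with $Y\prec Z_1$ and $Y\prec Z_2$ satisfies $Y\prec Z_1\cap Z_2$. This follows from the corresponding fact for rays in a rooted tree. Up to $\sim$, the intersection $Z_1\cap Z_2$ is bounded or is a finite union of quadrants and axial rays.

Given an axial ray $\rho\prec M$, choose flats $\Pi_1,\Pi_2$ with ends in $\Lambda$ whose only common ray is $\rho$. Lemma~\ref{lem:cycles} gives finite unions of quadrants $Z_i\sim\Phi(\Pi_i)$. The preceding fact, applied in the target and in the source, gives $\Phi(\rho)\sim Z_1\cap Z_2$.

A ray is unbounded, and a line does not coarsely embed in it. On the other hand, a quadrant contains a copy of a line, as does the union of two distinct axial rays. So $Z_1\cap Z_2\sim\theta(\rho)$ for a single axial ray $\theta(\rho)$. Applying the argument to $\Psi$ gives the inverse of $\theta$.

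Now let $\Sigma$ be the cycle associated with $\Pi$. Form a bipartite graph whose edges are the quadrants of $\Sigma$ and whose vertices are the axial rays bounding them. Each vertex $\rho'$ satisfies $\rho'\prec\Phi(\Pi)$, so $\theta^{-1}(\rho')$ is a ray of $\Pi$. There are thus at most four vertices. Since $\partial\Sigma=0$, the coefficients of the edges at each vertex add up to zero, and no vertex has degree one. The graph is therefore a $4$-cycle, and $\Sigma$ is a nonzero multiple of a flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\textup{(2)}]
Take any two horizontal and any two vertical rays with ends in $\Lambda$. By Lemma~\ref{lem:flats}, exactly two of their four images under $\theta$ are horizontal. Varying one ray at a time shows that $\theta$ either preserves both directions or interchanges them. Exchanging the coordinates is an automorphism of $M'$, so we may assume that $\theta$ preserves directions. Write $\theta_1$ for its action on the ends of horizontal rays.

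Fix distinct ends $\omega_1,\omega_2,\omega_3\in\Lambda$. Choose $R$ so that the three flats $(\omega_a,\omega_b)\times(\omega_1,\omega_2)$, $a<b$, lie within $R$ of $M$ and pass within $R$ of the identity. Their translates by $(u,v)\in M$ lie within $R$ of $M$ and pass within $R$ of $(u,v)$. By Lemmas~\ref{lem:cycles} and~\ref{lem:flats}, there is a constant $D'$, independent of $(u,v)$, such that $\pr_1\Phi(u,v)$ lies within $D'$ of each of the three lines
\[
 \bigl(\theta_1(u\omega_a),\theta_1(u\omega_b)\bigr)\qquad(a<b).
\]
It therefore lies within $D'$ of the centre of the tripod that they form. This centre depends only on $u$. In the same way, $\pr_2\Phi(u,v)$ lies within a uniform distance of a point depending only on $v$.

Define $\kappa:M\to Q$ by $\kappa=\pi_Q\pr_1=\pi_Q\pr_2$, and define $\kappa'$ similarly. We have shown that $\kappa'\Phi(g)^{-1}\kappa'\Phi(g')$ lies in a fixed finite set whenever $g,g'\in M$ share a coordinate. If $\kappa(u,v)=\kappa(u',v')$, then $(u,v')\in M$ shares a coordinate with each of these two elements. So $\Phi$ respects fibres. By symmetry $\Psi$ does too, and they induce a coarse equivalence between $Q$ and $Q'$.
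\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}]
Proposition~\ref{prop:lin} and Theorem~\ref{thm:classification} prove Theorem~\ref{thm:main}. For $x,y\in W$, Theorems~\ref{thm:classification} and~\ref{thm:transfer} give
\[
 x\mathrel{\Elin}y\ \Rightarrow\ M(G_x)\simeq_bM(G_y)\ \Rightarrow\ M(G_x)\simeq M(G_y)\ \Rightarrow\ G_x\simeq G_y\ \Rightarrow\ x\mathrel{\Elin}y .
\]
Composing the Borel map $x\mapsto M(G_x)$ with a reduction of $E$ to $\Elin$ proves Theorem~\ref{thm:fixed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), apply Theorem~\ref{thm:fixed} to eventual equality of real sequences. This relation reduces to no orbit equivalence relation of a Borel action of a Polish group \cite{KL}. For (2), apply it to the relation on $2^\N$ that has one analytic non-Borel class and whose other classes are singletons. For (3), a bijective coarse equivalence induces an isomorphism of uniform Roe algebras. Conversely, uniformly locally finite metric spaces with isomorphic uniform Roe algebras are coarsely equivalent \cite{BBFKVW}.
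\end{proof}

\section{Ultrametric spaces}\label{sec:ultra}

We return to Proposition~\ref{prop:flr}. The prefix counting below comes from \cite{GNP}, and the regrouping of bits from \cite{DDSWY}. The new step is to use one component for each node of a normal tree and to match the components by the Schr\"oder--Bernstein argument. Give $\N^\N$ the ultrametric $2^{-n}$, where $n$ is the first coordinate of disagreement.

Fix an injection $u\mapsto\#u$ from $2^{<\N}$ to $\N_{>0}$. For a finite or infinite sequence $s$, put $s^*(k)=1+\sum_{i\leq k}s(i)$, reading missing entries as $0$. Define
\begin{align*}
 C(s)&=\{\zeta\in\N^\N:\zeta(k)\text{ is even and }\zeta(k)<2^{s^*(k)+1}\text{ for all }k\},\\
 D(u)&=\{\zeta\in2^\N:\zeta\text{ has at most }\#u\text{ nonzero entries}\}.
\end{align*}
These compact sets meet only in the zero sequence. For a normal tree $S$, list its nodes as $(u_m,s_m)_{m\in\N}$, each infinitely often, in a way that is Borel in $S$. Put
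\[
 X_S=\{m^\frown\zeta:m\in\N,\ \zeta\in C(s_m)\cup D(u_m)\}.
\]
This closed subset of $\N^\N$ depends on $S$ in a Borel way. We call the part beginning with $m$ a \emph{component} of type $(u_m,s_m)$, and the point $m^\frown0^\infty$ its \emph{centre}. The entries of $\zeta$ are its \emph{digits}.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Uniform homeomorphism of complete separable metric spaces is analytic \cite{FLR}. By Proposition~\ref{prop:flr}, it suffices to show that $S\equiv T$ makes $X_S$ and $X_T$ uniformly homeomorphic, and that a uniform homeomorphism forces $A(S)=A(T)$.

Suppose that $\alpha$ witnesses $S\equiv T$. Adding $\alpha$ gives injections between the two sets of components in both directions. The Schr\"oder--Bernstein construction yields a bijection that matches a component of type $(u,s)$ with one of type $(u,t)$, where $|s(i)-t(i)|\leq\alpha(i)$ for all $i<|s|$. On $D(u)$ use the identity. On $C(s)$, write each $\zeta(k)/2$ as a word of $s^*(k)$ bits, concatenate these words, and cut the result into words of lengths $t^*(k)$. This is a bijection $C(s)\to C(t)$ fixing the zero sequence.

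The numbers of bits carried by the first $k$ digits in $C(s)$ and in $C(t)$ differ by at most a number $a(k)$ depending only on $\alpha$ and $k$. Every digit carries at least one bit. So agreement on the first $k+a(k)$ digits on either side implies agreement on the first $k$ digits on the other. The same holds for a point of $C(s)$ and a point of $D(u)$, since their common prefix consists of zeros. Together, these maps form a uniform homeomorphism $X_S\to X_T$.

Conversely, let $f:X_S\to X_T$ be a uniform homeomorphism. The perfect kernel of $X_S$ is the union of the copies of the sets $C(s)$. The closure of its complement is the union of the copies of the sets $D(u)$. These two sets meet exactly in the centres, and a centre of type $(u,s)$ has Cantor--Bendixson rank $\#u$ in the second. So $f$ maps centres to centres and preserves $u$.

Let $\beta$ witness $\xi\in A(S)$. For each $n$, choose a centre of type $(\xi\restr n,\beta\restr n)$. Its image has some type $(\xi\restr n,v_n)\in T$. By uniform continuity of $f^{-1}$, there is $k_0$, independent of $n$, such that points of the image component whose first $k_0$ digits vanish have preimages in the chosen component.

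For $k\geq k_0$, consider the $2^{v_n^*(k)}$ points of $C(v_n)$ whose digits vanish outside position $k$. Their preimages lie in $C(\beta\restr n)$. By uniform continuity of $f$, these preimages have distinct prefixes of a length $m(k)$ that does not depend on $n$. Counting prefixes gives
\[
 v_n^*(k)\leq\sum_{i<m(k)}\beta^*(i)\qquad(k\geq k_0).
\]
Since $v_n(i)\leq v_n^*(\max\{i,k_0\})$, all the $v_n$ are bounded coordinatewise by a single sequence. By normality, this sequence witnesses $\xi\in A(T)$. Symmetry gives $A(S)=A(T)$.
\end{proof}

\section{Limitations}

The groups $G_x$ and $M(G_x)$ are not amenable. The construction needs many nontrivial weakly bounded classes, whereas for a finitely generated amenable group a weakly bounded integral class of degree two has finite order \cite{FS}. Our argument therefore does not decide whether coarse equivalence of countable amenable groups is universal analytic.

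Every group $M(Q)$ contains a copy of $F_2\times F_2$, so these groups all embed in one another. The reduction consequently says nothing about the complexity of coarse embeddability. The product structure is also essential to Theorem~\ref{thm:transfer}. We do not know whether the ambient group in Theorem~\ref{thm:fixed} can be replaced by a hyperbolic group or by $\mathrm{SL}_3(\Z)$.

\end{document}
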